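\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\rch}{\mathrm{rch}_{\min}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Adversarial Manifold Estimation by Rescaled Point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

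\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Aamari and Knop on estimating a $d$-dimensional submanifold of $\R^n$ with statistical queries (SQ).
The proof rests on one routine, which uses $O(n)$ Fourier queries to detect a point of the manifold in a given window, with constant relative accuracy.
Applied to balls, this routine explores the manifold at the scale of its reach. Applied to rescaled normal coordinates, it halves the Hausdorff error.
The resulting deterministic algorithm reaches any precision $\varepsilon=\Omega(\tau^{2/d})$ with $O(n\varepsilon^{-d/2})$ queries of tolerance $\tau$.
The original theorem required $\varepsilon=\Omega(\tau^{2/(d+1)})$, an extra factor $\log^6 n$ in the number of queries, and a bounded Lipschitz density. The exponent $2/d$ is optimal.
\end{abstract}

\section{Introduction}

Data with many features often vary along few directions. A common model for this is a distribution $D$ on $\R^n$ whose support is a submanifold $M$ of dimension $d\ll n$, and the first task is then to recover $M$. When the data are private or corrupted, the learner may have to do so from approximate averages, without seeing a single point. Aamari and Knop~\cite{AK} determined, up to logarithmic factors, how many averages this takes. We give a simpler proof of their main theorem.

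\subsection{Context}

\paragraph{Estimation from Samples.}
If the reach of $M$ is bounded below, $s$ independent points determine $M$ up to a Hausdorff error of order $(\log s/s)^{2/d}$, and this rate is optimal~\cite{GPVW12,KZ15}. The reason for the exponent is that a patch of width $\sqrt{\varepsilon}$ has mass of order $\varepsilon^{d/2}$ and is flat up to an error $\varepsilon$. Tangential Delaunay complexes attain the rate and also recover the topology~\cite{BG14,AL18}.

\paragraph{Estimation from Statistical Queries.}
In the framework of Kearns~\cite{Kea98}, the learner submits bounded functions and receives their means under $D$, each perturbed adversarially by at most $\tau$.
The algorithm of~\cite{AK}, announced in~\cite{AK21}, walks along $M$ with steps of size $\sqrt{\varepsilon}$. At each step it projects a point on $M$, by a local mean computed with the frames of~\cite{FGV17}. It then estimates a tangent space, by local principal component analysis and low-rank matrix recovery from Pauli measurements. Its analysis needs bias expansions for both estimators, a control of the drift of the walk, and the stability of tangential Delaunay complexes under noise~\cite{AL18}. We know of no other proof.

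\paragraph{Fourier Sketches.}
A Gaussian kernel is uniformly approximated on a ball by an average of few cosines~\cite{RR07,SS15}. Compressive learning uses this to summarize a distribution by a few Fourier coefficients~\cite{GBKT}, and cluster centers can be sought by maximizing the kernel density estimate that these coefficients encode~\cite{BG23}. Our basic routine is a decoder of this kind.

\subsection{Contribution}

\subsubsection{Main Results}

\paragraph{Upper Bounds.}
The main theorem of~\cite{AK} is an upper bound, stated for two kinds of prior information on the location of $M$ \cite[Theorems~5.1 and~5.4]{AK}. We prove both in a stronger form. Let $M$ have reach at least $\rch$, let $D$ have density at least $f_{\min}$ on $M$, and write $\kappa=\omega_d f_{\min}\rch^d$, where $\omega_d$ is the volume of the unit $d$-ball. Throughout, $c,C>0$ are absolute constants that may change from line to line.
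\begin{description}
\item[{[Fixed point model]}]
If $0\in M$ and $\tau\le c^d\kappa$, then $C^d n\kappa^{-1}(\rch/\varepsilon)^{d/2}$ queries give a triangulation that is ambient isotopic to $M$, with Hausdorff error at most $\max\{\varepsilon,\,C\,\rch(\tau/\kappa)^{2/d}\}$ (Theorem~\ref{thm:point}).
\item[{[Bounding ball model]}]
If $M\subseteq\B(0,R)$ and $\tau\le (c/\sqrt n)^d\kappa$, the same holds with $Cn\log(R/\rch)$ more queries (Theorem~\ref{thm:ball}).
\end{description}
The density need not be Lipschitz or bounded above, and the exponent of $\tau$ is $2/d$ in place of $2/(d+1)$. Both points were left open in~\cite[Section~6]{AK}. Remark~\ref{rk:comparison} compares the statements in detail. Like the original theorems, ours count queries, and we make no claim about running time.

\paragraph{Lower Bounds.}
The lower bounds of~\cite{AK} are separate results, which the proof does not use. They show that our precision is optimal up to an absolute constant for small $\tau$, and our number of queries up to a factor $C^d\log(1+1/\tau)$. Appendix~\ref{sec:lower} condenses their argument in the fixed point model. We do not reprove their lower bounds for the bounding ball model.

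\subsubsection{One Routine, Used Twice}

The proof is short because nothing is ever estimated with better than constant relative accuracy.
\begin{description}[font=\normalfont\itshape]
\item[(Detection)] Take a window in which $M$ is nearly flat. A fixed fraction of the mass of the window lies in one small ball. Hence, any near-maximizer of the Gaussian-smoothed distribution is close to $M$, and $O(n)$ Fourier queries suffice to find one.
\item[(Exploration)] Detect points in the unexplored part of a ball around a known point, until no such part has noticeable mass. As $M$ is connected, this gives an approximation with error $c\,\rch$.
\item[(Refinement)] Suppose that a known manifold $M'$ is $\varepsilon$-close to $M$. Cover it by balls of radius $c\sqrt{\rch\varepsilon}$. In each ball, divide the coordinates normal to $M'$ by $2\varepsilon$ and detect one point. This determines $M$ up to $\varepsilon/2$, and we repeat.
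\end{description}
The costs of the successive refinements form a geometric series, so that iterating loses no logarithm.

Several ideas are borrowed. Exploring by connectedness comes from~\cite{AK}, and our search for a first point is a variant of the binary search in~\cite[Appendix~E]{AK}. Slabs of width $h$ and thickness $h^2$, and iterative schemes that improve them, appear in~\cite{GPVW12,AL18,PS22}. Rescaling so that a constant-accuracy step can be repeated is familiar from improvement of flatness in geometric measure theory, and from private estimation~\cite{KLSU19}. Estimators that select a member of the manifold class go back at least to~\cite{GPVW12}.

\section{Preliminaries}

\subsection{Statistical Query Framework}

A \emph{query} is a Borel function $\varphi:\R^n\to[-1,1]$. Given $\tau>0$, a $\STAT(\tau)$ oracle for $D$ answers it with any number within $\tau$ of $\int\varphi\,\dd D$. In a \emph{deterministic SQ algorithm}, each query and the final output are arbitrary functions of the previous answers \cite[Definition~2.1]{AK}. The instruction ``pick any object with such a property'' is therefore allowed, as long as the property involves only known data and some object has it. All such choices are fixed in advance. The parameters of the model and $\tau$ are known, and guarantees must hold for every oracle.

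\subsection{Manifold Regularity and Distributional Assumptions}

We write $\B(x,r)$ for the closed Euclidean ball, $\dd(x,K)$ for the distance to a set $K$, $K^r=\{x:\dd(x,K)\le r\}$ for its offset, and $\dH$ for the Hausdorff distance. The \emph{reach} of $M$ is the supremum of the $r$ such that each $x\in M^r$ has a unique nearest point $\pi_M(x)$ in $M$. Tangent spaces $T_qM$ are linear subspaces, and $\pi_T$ is the orthogonal projection on $T$.

\begin{definition}
Let $1\le d<n$. The class $\cM$ consists of the compact connected $d$-dimensional $\mathcal C^2$-submanifolds of $\R^n$, without boundary, of reach at least $\rch$. The model $\cD$ consists of the distributions $D$ that have support $M\in\cM$ and a density $f\ge f_{\min}>0$ with respect to the volume measure of $M$.
\end{definition}

From now on, $D\in\cD$ has support $M$. Dilations leave $\tau$ and $\kappa=\omega_df_{\min}\rch^d$ unchanged. Hence, \emph{we take $\rch=1$ everywhere, except in the statements of Section~\ref{sec:main}}. We also fix
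\[
\rho=10^{-3}.
\]
We use the following classical facts, valid for all $M\in\cM$ and $q\in M$.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} For $x\in M$, $\dd(x,q+T_qM)\le\norm{x-q}^2/2$ \cite[Theorem~4.18]{Fed59}.
\item\label{F2} Unit-speed geodesics of $M$ have acceleration at most $1$ \cite[Proposition~6.1]{NSW08}.
\item\label{F3} For $s\le1/4$, the volume of $M\cap\B(q,s)$ is at least $(1-s^2/4)^{d/2}\omega_ds^d$ \cite[Lemma~5.3]{NSW08}. In particular, $D(\B(q,s))\ge\kappa(s/2)^d$.
\item\label{F4} The map $\pi_M$ is continuous on $M^{1/2}$, and $\pi_M(q+v)=q$ if $v\perp T_qM$ and $\norm v<1$ \cite[Theorem~4.8]{Fed59}.
\end{enumerate}
The next lemma says that a manifold is close to its tangent planes, and that nearby manifolds are almost parallel.

\begin{lemma}\label{lem:geometry}
Let $M,M'\in\cM$ and $q\in M$. For all $y\in\R^n$,
\begin{equation}\label{eq:flat}
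\bigl|\dd(y,M)-\dd(y,q+T_qM)\bigr|\le2\norm{y-q}^2 .
\end{equation}
If $\dH(M,M')\le\varepsilon$ and $p\in M'\cap\B(q,\sqrt\varepsilon)$, then
\begin{equation}\label{eq:angle}
\norm{\pi_{T_pM'}-\pi_{T_qM}}_{\mathrm{op}}\le14\sqrt\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Write $T=T_qM$. A nearest point $x\in M$ to $y$ satisfies $\norm{x-q}\le2\norm{y-q}$, so \ref{F1} gives $\dd(y,q+T)\le\dd(y,M)+2\norm{y-q}^2$. Conversely, let $v=\pi_T(y-q)$. By \ref{F2}, the geodesic leaving $q$ with velocity $v$ is within $\norm v^2/2$ of $q+v$ at time $1$. Hence $\dd(y,M)\le\dd(y,q+T)+\norm{y-q}^2/2$, which proves~\eqref{eq:flat}.

Now take $w\in T_pM'$ with $\norm w=\sqrt\varepsilon$. By~\eqref{eq:flat} for $M'$, we have $\dd(p+w,M')\le2\varepsilon$, and thus $\dd(p+w,M)\le3\varepsilon$. By~\eqref{eq:flat} for $M$, the points $p+w$ and $p$ are then within $11\varepsilon$ and $3\varepsilon$ of $q+T$. Therefore $\dd(w,T)\le14\sqrt\varepsilon\norm w$. This is~\eqref{eq:angle}, since the two spaces have the same dimension.
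\end{proof}

\subsection{Triangulating a Known Manifold}

The algorithm will compute a member of $\cM$ close to $M$, and then triangulate it. This last step involves no query and no noise. It is a classical fact that goes back to Whitney~\cite{Whi57}.

\begin{theorem}[{\cite[Theorem~5.3]{BG14}, see also \cite[Section~3.2]{AL18}}]\label{thm:triangulation}
For all $M'\in\cM$ and $\eta>0$, there is a finite simplicial complex in $\R^n$ that is ambient isotopic to $M'$ and within Hausdorff distance $\eta$ of it.
\end{theorem}

The topology is then correct by the following standard lemma, proved in Appendix~\ref{sec:isotopy}.

\begin{lemma}\label{lem:isotopy}
If $M,M'\in\cM$ and $\dH(M,M')\le\rho^2$, then $M$ and $M'$ are ambient isotopic.
\end{lemma}

\section{Point Detection with Statistical Queries}

We begin with the Fourier approximation of the Gaussian kernel. Sharper versions are known~\cite{SS15}, but this one has a very short proof.

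\begin{lemma}\label{lem:fourier}
Let $\lambda,\delta>0$ and $m=\lceil64\lambda^2n/\delta^2\rceil$. There exist $\xi_1,\dots,\xi_m\in\R^n$ such that
\[
\sup_{\norm v\le2}\Bigl|\frac1m\sum_{j=1}^m\cos\inner{\xi_j}{v}-e^{-\lambda^2\norm v^2/2}\Bigr|\le\delta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Draw the $\xi_j$ independently from $\mathcal N(0,\lambda^2I_n)$, so that $\E\cos\inner{\xi_j}{v}=e^{-\lambda^2\norm v^2/2}$. Let $s_j$ be independent uniform signs. Symmetrization \cite[Lemma~6.3]{LT91} bounds the mean of the supremum by the first term below. The contraction principle \cite[Theorem~4.12]{LT91} removes the $1$-Lipschitz function $\cos-1$, which vanishes at $0$, at the cost of a factor $2$. Hence the mean is at most
\[
2\E\sup_{\norm v\le2}\Bigl|\frac1m\sum_js_j\bigl(\cos\inner{\xi_j}{v}-1\bigr)\Bigr|
\le4\E\sup_{\norm v\le2}\Bigl|\frac1m\sum_js_j\inner{\xi_j}{v}\Bigr|
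\le8\lambda\sqrt{\frac nm}\le\delta .\qedhere
\]
\end{proof}

In the routine, the learner chooses a window $A$ and a system of coordinates $F$.

\begin{theorem}[SQ Point Detection]\label{thm:detection}
Let $A\subseteq\R^n$ be a Borel set and $F:\R^n\to\R^n$ be an affine map. Assume that
\[
F(M\cap A)\subseteq\B(0,1),\qquad
\mathrm{Lip}(F)\,\mathrm{diam}(A)^2\le\rho,\qquad
D(A)\ge e^{12d}\tau .
\]
Given $A$ and $F$, a deterministic algorithm making at most $C^dn$ queries to $\STAT(\tau)$ outputs a point $z$ such that $\norm{z-F(q)}\le1/20$ for some $q\in M\cap A$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:detection}]
Write $S=F(M\cap A)$, $\mu=D(A)$ and $\delta=e^{-12d}$, so that $\tau\le\delta\mu$. For $z\in\B(0,1)$, let
\[
g(z)=\int_A\exp\Bigl(-\frac{d\norm{z-F(x)}^2}{(3\rho)^2}\Bigr)\,D(\dd x).
\]

\emph{The function $g$ can be estimated uniformly.}
Apply Lemma~\ref{lem:fourier} with $\lambda^2=2d/(3\rho)^2$. Let $a_j$ and $b_j$ be the answers to the queries $\one_A\cos\inner{\xi_j}{F}$ and $\one_A\sin\inner{\xi_j}{F}$. These are $2m\le C^dn$ queries. Set
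\[
\hat g(z)=\frac1m\sum_{j=1}^m\bigl(a_j\cos\inner{\xi_j}{z}+b_j\sin\inner{\xi_j}{z}\bigr).
\]
The formula for the cosine of a difference gives $|\hat g-g|\le\delta\mu+2\tau\le3\delta\mu$ on $\B(0,1)$. The algorithm outputs a maximizer $z$ of $\hat g$ over this ball.

\emph{The function $g$ is large somewhere.}
By \ref{F1}, the set $S$ lies within $\rho$ of an affine subspace of dimension at most $d$. Take a maximal subset of $S$ with pairwise distances greater than $3\rho$. Its projection on the subspace is $\rho$-separated and lies in a unit ball, so it has at most $(3/\rho)^d$ points. The balls of radius $3\rho$ around the chosen points cover $S$. For one of them, say $\B(z_0,3\rho)$, the set $A\cap F^{-1}(\B(z_0,3\rho))$ thus has mass at least $(\rho/3)^d\mu$. Therefore
\[
g(z_0)\ge e^{-d}(\rho/3)^d\mu\ge e^{-10d}\mu\ge7\delta\mu,
\qquad\text{and}\qquad
g(z)\ge g(z_0)-6\delta\mu\ge\delta\mu .
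\]

\emph{The function $g$ is small away from $S$.}
If $\dd(z,S)\ge1/20$, then $g(z)\le e^{-d/(60\rho)^2}\mu<\delta\mu$, which we have just excluded.
\end{proof}

\section{Geometric Routines with Statistical Queries}

In this section, $r=\rho^2/14$.

\subsection{Exploration}

\begin{theorem}[SQ Exploration]\label{thm:exploration}
Assume that $\tau\le c^d\kappa$. Given a point $x_0\in M^r$, a deterministic algorithm making at most $C^dn/\kappa$ queries to $\STAT(\tau)$ outputs $M_0\in\cM$ with $\dH(M,M_0)\le\rho^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exploration}]
Let $\beta=\kappa(r/2)^d$, and take $c$ small enough that $\beta\ge4e^{12d}\tau$. Start from $X=\{x_0\}$, with $x_0$ declared \emph{active}. While $X$ has an active point $x$, query the indicator of
\[
A=\B(x,8r)\setminus X^{5r}.
\]
\begin{itemize}[leftmargin=*]
\item If the answer is less than $\beta/2$, deactivate $x$. In this case $D(A)<\beta$.
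\item Otherwise $D(A)\ge\beta/4$, and Theorem~\ref{thm:detection} applies to $F(y)=(y-x)/(8r)$, since $32r\le\rho$. Let $z$ be its output, and add $x+8rz$ to $X$ as an active point.
\end{itemize}
A new point is within $r$ of $M\cap A$, so it is more than $4r$ away from the previous ones. The balls $\B(x,2r)$, $x\in X$, are thus disjoint, and each has mass at least $\beta$ by \ref{F3}. Hence $|X|\le1/\beta$, and the loop stops after at most $2/\beta$ iterations. This gives the number of queries.

We claim that the final set $X$ satisfies $M\subseteq X^{7r}$. If not, since $M$ is connected and meets $X^r$, there are $p\in M$ and $x\in X$ with $\dd(p,X)=\norm{p-x}=7r$. Then $\B(p,r)\subseteq\B(x,8r)\setminus X^{5r}$. As $X$ only grows, this ball was contained in the set $A$ that deactivated $x$. But it has mass at least $\beta$, a contradiction.

We have shown that $\dH(M,X)\le7r$. Output any $M_0\in\cM$ with $\dH(M_0,X)\le7r$. One exists, namely $M$, and any of them satisfies $\dH(M,M_0)\le14r=\rho^2$.
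\end{proof}

\subsection{Refinement}

\begin{theorem}[SQ Refinement]\label{thm:refinement}
Let $C_1=(2e^{12}/\rho)^2$, and assume that $C_1(\tau/\kappa)^{2/d}\le\varepsilon\le\rho^2$. Given $M'\in\cM$ with $\dH(M,M')\le\varepsilon$, a deterministic algorithm making at most $C^dn\kappa^{-1}\varepsilon^{-d/2}$ queries to $\STAT(\tau)$ outputs $M''\in\cM$ with $\dH(M,M'')\le\varepsilon/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:refinement}]
Let $h=\rho\sqrt\varepsilon\ge\varepsilon$, and let $P$ be a maximal subset of $M'$ with pairwise distances greater than $4h$. The balls $\B(p,2h)$, $p\in P$, are disjoint. Each contains a ball of radius $h$ centered on $M$, so it has mass at least $\kappa(h/2)^d\ge e^{12d}\tau$. In particular, $|P|\le\kappa^{-1}(2/h)^d$.

For $p\in P$, let $\Pi_p$ be the orthogonal projection on $(T_pM')^\perp$, and set
\[
A=\B(p,2h),\qquad F(y)=\frac{\Pi_p(y-p)}{2\varepsilon}.
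\]
For $y\in M\cap A$, inequality~\eqref{eq:flat} for $M'$ gives $\norm{\Pi_p(y-p)}\le\varepsilon+8h^2\le2\varepsilon$. Moreover, $\mathrm{Lip}(F)\,\mathrm{diam}(A)^2=8\rho^2\le\rho$. Theorem~\ref{thm:detection} therefore returns a point $z_p$ with
\[
\norm{2\varepsilon z_p-\Pi_p(q-p)}\le\varepsilon/10
\quad\text{for some (unknown) }q\in M\cap\B(p,2h).
\]
These $|P|$ calls are all the queries that we make.

We now check that the known function $\hat\dd_p(y)=\norm{\Pi_p(y-p)-2\varepsilon z_p}$ approximates the distance to $M$. For $y\in\B(p,5h)$ we have $\norm{y-q}\le7h$. The last display, \eqref{eq:angle} and~\eqref{eq:flat} give, in this order,
\begin{align*}
\bigl|\hat\dd_p(y)-\norm{\Pi_p(y-q)}\bigr|&\le\varepsilon/10,\\
\bigl|\norm{\Pi_p(y-q)}-\dd(y,q+T_qM)\bigr|&\le14\sqrt\varepsilon\cdot7h=98\rho\,\varepsilon,\\
\bigl|\dd(y,q+T_qM)-\dd(y,M)\bigr|&\le2(7h)^2=98\rho^2\varepsilon .
\end{align*}
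The three errors sum to less than $\varepsilon/5$. Hence $N=M$ satisfies
\begin{equation}\label{eq:fit}
N\subseteq(M')^\varepsilon
\quad\text{and}\quad
\bigl|\hat\dd_p(y)-\dd(y,N)\bigr|\le\varepsilon/5
\quad\text{for all }p\in P,\ y\in\B(p,5h).
\end{equation}
Output any $N=M''\in\cM$ that satisfies~\eqref{eq:fit}. The functions $\dd(\cdot,M)$ and $\dd(\cdot,M'')$ then differ by at most $2\varepsilon/5$ on $P^{5h}$. Since $P^{5h}\supseteq(M')^\varepsilon\supseteq M\cup M''$, we get $\dH(M,M'')\le2\varepsilon/5$.
\end{proof}

\subsection{Seed Point}

This routine is only needed in the bounding ball model. The main case is $k=1$, and larger values of $k$ only serve in Remark~\ref{rk:comparison}.

\begin{theorem}[SQ Seed Point]\label{thm:seed}
Let $M\subseteq\B(0,R)$ with $R\ge2$. Assume that $\tau\le(c\sqrt{k/n})^d\kappa$ for an integer $1\le k\le n$. Then a deterministic algorithm making at most $C2^kn\log R$ queries to $\STAT(\tau)$ outputs a point of $M^r$.
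\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Let $J=\lceil4n/k\rceil$, $\gamma=r/(4J)$ and $\Delta=r/(4\sqrt J)$. Take $c$ small enough that $\kappa(\Delta/2)^d>2\tau$. We first show that
\begin{equation}\label{eq:inflate}
s\in M^u\ \text{ and }\ u\ge r/4\quad\Longrightarrow\quad D\bigl(\B(s,u+\gamma)\bigr)>2\tau .
\end{equation}
Let $p\in M$ be a nearest point to $s$, so that $s-p\perp T_pM$. For $y\in M\cap\B(p,\Delta)$, \ref{F1} gives $|\inner{y-p}{s-p}|\le u\Delta^2/2$. Hence
\[
\norm{y-s}^2\le u^2+(1+u)\Delta^2\le u^2+8u\Delta^2/r\le(u+\gamma)^2,
\]
and~\eqref{eq:inflate} follows from \ref{F3}.

Now suppose that we know a point $x\in M^t$, with $t>r$. Let $S$ be a $(t/4)$-covering of $\B(x,t)$ with at most $9^n\le2^{4n}$ points. Then $S$ meets $M^u$ for $u=t/4$. Split $S$ into $2^k$ parts $S_i$ of sizes as equal as possible, and query the indicators of the offsets $S_i^{u+\gamma}$. By~\eqref{eq:inflate}, some answer exceeds $\tau$. Any offset with such an answer has positive mass, so its part $S_i$ meets $M^{u+\gamma}$. Replace $S$ by this part and $u$ by $u+\gamma$, and repeat.

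After $J$ rounds one point is left, and it lies within $t/4+J\gamma\le t/2$ of $M$. We have halved $t$ with $2^kJ$ queries. Starting from $x=0$ and $t=R$, it suffices to do this $\lceil\log_2(R/r)\rceil$ times.
\end{proof}

\section{Manifold Estimation with Statistical Queries}\label{sec:main}

\subsection{Fixed Point Model}

\begin{theorem}\label{thm:point}
Assume that $\tau\le c^d\kappa$ and $0<\varepsilon\le\rch$. There is a deterministic algorithm making at most
\[
\frac{C^dn}{\kappa}\Bigl(\frac{\rch}{\varepsilon}\Bigr)^{d/2}
\]
queries to $\STAT(\tau)$ with the following guarantee. For every $D\in\cD$ whose support $M$ contains $0$, it outputs a finite simplicial complex $\hat M$, ambient isotopic to $M$, such that
\[
\dH(M,\hat M)\le\max\Bigl\{\varepsilon,\ C\,\rch\Bigl(\frac\tau\kappa\Bigr)^{2/d}\Bigr\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $\varepsilon'=\max\{\varepsilon,2C_1(\tau/\kappa)^{2/d}\}$ and $\varepsilon_j=2^{-j}\rho^2$. Let $J\ge0$ be the first index with $\varepsilon_J\le\varepsilon'/2$. Theorem~\ref{thm:exploration} with $x_0=0$ gives $M_0$. Theorem~\ref{thm:refinement}, applied with $\varepsilon_0,\dots,\varepsilon_{J-1}$, then gives $M_1,\dots,M_J\in\cM$ with $\dH(M,M_j)\le\varepsilon_j$. The number of queries is at most
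\[
\frac{C^dn}{\kappa}\Bigl(1+\sum_{j<J}\varepsilon_j^{-d/2}\Bigr)\le\frac{C^dn}{\kappa}\Bigl(1+4(2/\varepsilon)^{d/2}\Bigr).
\]
By Lemma~\ref{lem:isotopy}, $M_J$ is ambient isotopic to $M$. Output the complex given by Theorem~\ref{thm:triangulation} for $M_J$ and $\eta=\varepsilon'/2$.
\end{proof}

The following lower bounds show that little can be improved. They are due to Aamari and Knop, who give explicit constants. Here $\sigma_d$ is the volume of the unit $d$-sphere.

\begin{theorem}[{\cite[Theorems~5.2 and~5.3]{AK}}]\label{thm:lower}
Assume that $2^{d+1}\sigma_df_{\min}\rch^d\le1$ and $\varepsilon\le c\,\rch/d^2$. Suppose that a randomized algorithm making $Q$ queries to $\STAT(\tau)$ has Hausdorff error at most $\varepsilon$ with probability at least $1-\alpha>0$, whenever $0\in M$ and $D\in\cD$ has a constant density in $[f_{\min},4f_{\min}]$. Then
\[
Q\ge\frac{c^dn\kappa^{-1}(\rch/\varepsilon)^{d/2}+\log(1-\alpha)}{\log(1+1/\tau)} .
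\]
If $\alpha<1/2$, then also $\varepsilon\ge c\,\rch(\tau/\kappa)^{2/d}$.
\end{theorem}

\subsection{Bounding Ball Model}

\begin{theorem}\label{thm:ball}
Assume that $R\ge2\rch$ and $\tau\le(c/\sqrt n)^d\kappa$. Then Theorem~\ref{thm:point} holds with the condition $0\in M$ replaced by $M\subseteq\B(0,R)$, at the cost of $Cn\log(R/\rch)$ more queries.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Obtain $x_0$ from Theorem~\ref{thm:seed} with $k=1$, and continue as in the proof of Theorem~\ref{thm:point}.
\end{proof}

\begin{remark}[About the Original Statements]\label{rk:comparison}
In \cite[Theorems~5.1 and~5.4]{AK}, the density is also $L$-Lipschitz and at most $f_{\max}$, and the bounds involve $\Gamma=f_{\min}/(f_{\max}+L\rch)\le1$. Write $\tau_0=\tau/(f_{\min}\rch^d)$, and recall that $\omega_d\ge(4/d)^{d/2}$.
\begin{itemize}[leftmargin=*]
\item \emph{Conclusions.} The original precision is $\max\{\varepsilon,C^d\Gamma^{-3}\rch\tau_0^{2/(d+1)}\}$. Ours is at least as good, because $(\tau/\kappa)^{2/d}\le(\tau/\kappa)^{2/(d+1)}\le d\,\tau_0^{2/(d+1)}$. The original number of queries is $C_dn\log^6(n)f_{\min}^{-1}(\rch\varepsilon)^{-d/2}$, plus $Cn\log(R/\varepsilon)$ in the bounding ball model, where $C_d$ depends on $d$. Ours is no larger.

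\item \emph{Tolerance.} The original assumption is printed as $\tau_0\le c^d\Gamma^{7(d+1)/2}$, without the factor $\omega_d$. For each $d$, this factor only changes the value of $c$. It has to be kept if $c$ is absolute: otherwise $\tau=1$ would be allowed for the uniform distribution on a unit sphere of large dimension. The original proof does keep it, since it goes through \cite[Theorem~4.1]{AK}, which assumes $\tau/\kappa\le c^{d(d+1)}\Gamma^d$. This is stronger than our assumption.

\item \emph{Bounding ball.} The original statement further assumes $\tau_0\le\Gamma^d(n\log(R/(\Gamma\rch)))^{-d/2}$, which implies $\tau/\kappa\le\bigl(d/(4n\log(R/\rch))\bigr)^{d/2}$. If $\log(R/\rch)\ge d/(4c^2)$, then Theorem~\ref{thm:ball} applies. Otherwise, apply Theorem~\ref{thm:seed} with $k=\min\{n,\lceil d/c^2\rceil\}$. Its assumption holds because $\tau/\kappa\le\min\{c^d,(d/n)^{d/2}\}$. It then costs $C_dn$ queries, which the main term absorbs, since $\kappa\le8^d$ by \ref{F3}.
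\end{itemize}
\end{remark}

\section{Further Directions}

Three questions remain. The upper and lower bounds on the number of queries differ by a factor $\log(1/\tau)$ for fixed $d$. The seed point search still needs a tolerance that depends on $n$, and we do not know whether this is necessary. Finally, the algorithm maximizes a trigonometric sum and selects manifolds in $\cM$, and it would be useful to replace both steps by efficient procedures.

\appendix

\section{Proof of the Isotopy Lemma}\label{sec:isotopy}

\begin{proof}[Proof of Lemma~\ref{lem:isotopy}]
Let $\varepsilon=\rho^2$. Suppose that $p,p'\in M'$ have the same projection $q$ on $M$. Then $v=p'-p$ is orthogonal to $T_qM$, and $\norm v\le2\varepsilon$. By~\eqref{eq:angle} and \ref{F1}, the components of $v$ tangent and normal to $M'$ at $p$ have norms at most $14\rho\norm v$ and $\varepsilon\norm v$. Hence $v=0$, and $\pi_M:M'\to M$ is a continuous injection. Its image is compact, and open by invariance of domain, so it is all of $M$. Thus $M'=\{q+s(q):q\in M\}$ for a continuous normal field $s$ with $\norm s\le\varepsilon$.

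For $t\in[0,1]$, let $H_t(y)=y+t\,(1-2\dd(y,M))\,s(\pi_M(y))$ on $M^{1/2}$, and $H_t(y)=y$ elsewhere. By \ref{F4}, $H$ is continuous and $M^{1/2}$ is the disjoint union of the normal discs of radius $1/2$. On the disc at $q$, the map $H_t$ reads $v\mapsto v+t(1-2\norm v)_+s(q)$. This formula is the identity plus a contraction of the normal space, and it fixes every point outside the disc, so it is a bijection of the disc. Each $H_t$ is therefore a homeomorphism of $\R^n$, with $H_0=\mathrm{id}$ and $H_1(M)=M'$.
\end{proof}

\section{Lower Bounds in the Fixed Point Model}\label{sec:lower}

The construction and the two oracles below are those of~\cite{AK}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S$ be a $d$-sphere through $0$ of volume $V=1/(2f_{\min})$. Its radius is at least $2$, and a cap $S\cap\B(p,s)$ with $p\in S$ has volume at most $\omega_d(2s)^d$. Fix a small absolute constant $b>0$ and set $h=\sqrt{5\varepsilon/b}$, so that $h\le1/d$ for $c$ small. Take a maximal family $p_0=0,p_1,\dots,p_N$ in $S$ with pairwise distances greater than $2h$. Comparing volumes gives $N\ge(N+1)/2\ge1/(4\kappa(4h)^d)$.

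Let $\psi:\R^n\to[0,1]$ be a smooth function of $\norm x^2$, with a fixed profile, supported in $\B(0,1)$ and with $\psi(0)=1$. Given $w=(w_1,\dots,w_N)$ with $w_i\perp T_{p_i}S$ and $\norm{w_i}\le1$, let
\[
M_w=\Phi_w(S),\qquad\text{where}\quad\Phi_w(x)=x+5\varepsilon\sum_{i=1}^N\psi\Bigl(\frac{x-p_i}h\Bigr)w_i .
\]
We have $\norm{\dd\Phi_w-I}_{\mathrm{op}}\le Cb/d$ and $\norm{\dd^2\Phi_w}_{\mathrm{op}}\le Cb$. For $b$ small, $\Phi_w$ is thus a diffeomorphism that changes $d$-volumes by a factor in $[1/2,2]$. By \cite[Theorem~4.19]{Fed59}, the reach of $M_w$ is at least $\mathrm{Lip}(\Phi_w^{-1})^{-2}\bigl(\mathrm{Lip}(\Phi_w)/2+\mathrm{Lip}(\dd\Phi_w)\bigr)^{-1}\ge1$. Since $0\in M_w$, the algorithm must succeed on the uniform distribution over each $M_w$. The tangent space of $M_w$ at $p_i+5\varepsilon w_i$ is $T_{p_i}S$, so \ref{F4} gives
\[
\dH(M_w,M_{w'})\ge5\varepsilon\max_i\norm{w_i-w_i'} .
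\]

\emph{Number of queries.} The unit ball of $\R^{n-d}$ contains $2^{n-d}$ points at mutual distances at least $1/2$. This yields $2^{(n-d)N}$ manifolds, and no output is $\varepsilon$-close to two of them. Consider an oracle that rounds every mean to a fixed grid of $\lceil1/\tau\rceil$ values. Once its randomness is fixed, the algorithm has at most $(1+1/\tau)^Q$ possible outputs. Averaging gives $(1-\alpha)2^{(n-d)N}\le(1+1/\tau)^Q$, and we conclude with $n-d\ge2^{-d}n$.

\emph{Precision.} Take $\norm{w_1}=1$ and $w_i=0$ for $i>1$. Then $S$ and $M_w$ differ only by the cap $S\cap\B(p_1,h)$ and its image. Their uniform distributions are thus at total variation distance at most $2\omega_d(2h)^d/V=4\kappa(2h)^d$. If $8\kappa(2h)^d\le\tau$, the oracle may give the same answers for both, which forces $\alpha\ge1/2$. Hence $h>(\tau/\kappa)^{1/d}/16$ when $\alpha<1/2$, which is the claim.
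\end{proof}

\end{document}
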